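\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\od}[1]{\lceil #1\rceil_{\mathrm{odd}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
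\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Gr}{Gr}

\title[Parallel and invariant spin$^r$ spinors]{Parallel and Invariant Spin$^r$ Spinors\\ on Irreducible Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complete, simply connected, irreducible Riemannian manifold, we determine the least $r$ for which some spin$^r$ structure and some auxiliary connection admit a non-zero parallel spinor, together with the least twisting needed for that $r$. On symmetric spaces these minima are attained by invariant spinors. This extends the values found by Artacho and Hofmann for the symmetric projective spaces to all irreducible symmetric spaces, and removes the hypothesis of invariance. It also settles the case they left open: the invariant spinor type of $\mathbb{HP}^{2k}$ is $4$. As an application, we classify the complete simply connected manifolds with a parallel spin$^{\HH}$ spinor.
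\end{abstract}

\maketitle

\section{Introduction}

Parallel spinors are governed by holonomy. By a theorem of Wang \cite{Wang}, a complete, simply connected, irreducible Riemannian manifold has a non-zero parallel spinor exactly when its holonomy group is $\SU(k)$, $\Sp(k)$, $G_2$ or $\Spin(7)$. Moroianu \cite{Mor} showed that allowing spin$^{\C}$ structures adds precisely the K\"ahler manifolds to this list.

These are the cases $r=1,2$ of a question about the groups
\[
\Spin^r(n)=(\Spin(n)\times\Spin(r))/\langle(-1,-1)\rangle
\]
of Espinosa and Herrera \cite{EH}; see also \cite{AM}. A \emph{spin$^r$ structure} on an oriented Riemannian $n$-manifold $M$ is a lift of its frame bundle to $\Spin^r(n)$. It comes with an \emph{auxiliary} $\SO(r)$-bundle and, for each odd $m$, with a bundle of \emph{$m$-twisted spinors}. The fibre of the latter is $\Sigma_n\otimes\Sigma_r^{\otimes m}$, where $\Sigma_k$ is the full complex spinor module of $\Spin(k)$. A connection on the auxiliary bundle, coupled to the Levi-Civita connection, differentiates twisted spinors. For $r=n$ there is always a choice with a non-zero parallel spinor \cite[Proposition~3.3]{EH}, so we may define:
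\begin{itemize}
\item the \emph{spinor type} $\sigma(M)$, the least $r$ such that some spin$^r$ structure and some auxiliary connection admit a non-zero parallel $m$-twisted spinor for some odd $m$;
\item the \emph{twisting} $\tau(M)$, the least such $m$ when $r=\sigma(M)$.
\end{itemize}

For a homogeneous space $M=G/H$, Artacho and Hofmann \cite{AH} introduced the \emph{$G$-invariant spinor type} $\sigma(M,G)$. It is defined in the same way, using the invariant structures of \cite{AL} and invariant spinors. Their main theorem gives the minimal $(r,m)$ on projective spaces. For the symmetric realisations it is $(2,1)$ on $\mathbb{CP}^q$, $(3,q)$ on $\mathbb{HP}^q$ with $q$ odd, and $(9,3)$ on $\mathbb{OP}^2$. For $\mathbb{HP}^q$ with $q$ even, they prove only that $r>3$.

Some further constructions are known. Herrera and Santana \cite{HS} describe quaternionic K\"ahler manifolds by parallel pure spinors with $r=3$. Artacho \cite{Art} constructs a parallel spin$^3$ (that is, spin$^{\HH}$) spinor on every oriented Riemannian four-manifold. He points out that, in consequence, the classification of manifolds with parallel spin$^{\HH}$ spinors in \cite[Theorem~3.1]{HH} cannot hold as stated.

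In this paper we compute $\sigma$ and $\tau$ for all irreducible holonomies, in three steps:
\begin{enumerate}
\item[(1)] Attach to an arbitrary auxiliary connection a real module of the Riemannian holonomy algebra.
\item[(2)] Find the smallest module and twisting which allow a fixed spinor.
\item[(3)] Decide whether that module can occur on $M$ and, if it cannot, find the smallest one which does.
\end{enumerate}
Writing $\od{t}$ for the least odd integer $\geq t$, the result is the following.

\begin{Theorem*}
Let $M$ be a complete, simply connected, irreducible Riemannian manifold of dimension $n\geq2$. Then $(\sigma(M),\tau(M))$ is given by Tables~\ref{t1} and~\ref{t2}.

Suppose moreover that $M=G/H$ is symmetric, with $G$ the universal cover of the identity component of its isometry group. Then $\sigma(M,G)=\sigma(M)$, and $\tau(M)$ is the least twisting of a non-zero $G$-invariant spinor for this value of $r$.
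\end{Theorem*}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Holonomy or geometry & Conditions & $(\sigma,\tau)$\\
\midrule
$\SU(k)$, $\Sp(k)$, $G_2$, $\Spin(7)$ & & $(1,1)$\\
$\U(k)$, or Hermitian symmetric & & $(2,1)$\\
$\SO(n)$ & $n=4$ & $(3,1)$\\
 & $n=3$ or $n\geq5$ & $(n,1)$\\
\midrule
Quaternionic K\"ahler and not K\"ahler, & $q$ odd & $(3,q)$\\
$n=4q\geq8$, symmetric or not & $q$ even, $\varepsilon=0$ & $(4,q+1)$\\
 & $q$ even, $\varepsilon\neq0$ & $(6,\od{q/2})$\\
\bottomrule
\end{tabular}
\medskip
\caption{The geometries of Berger's list. The groups act by their usual holonomy representations, and $\varepsilon$ is the second Stiefel--Whitney class of the rank-$3$ bundle defining the quaternionic structure.}\label{t1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Compact space & Conditions & $(\sigma,\tau)$ & Dual, if different\\
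\midrule
$\Gr_k(\R^{k+l})$, oriented, & $k$ even, $l$ odd & $(k,l)$ & \\
\quad $k,l\notin\{1,2,4\}$ & $k\leq l$ both odd & $(k+l,k)$ & \\
 & $k\leq l$ both even & $(2k,\od{l/2})$ & $(8,l+1)$ if $k=6$\\
$\Gr_k(\HH^{k+l})$ & $2\leq k\leq l$ & $(4k,\od{l})$ & \\
$\SU(k)/\SO(k)$ & $k\geq3$ odd & $(k,k)$ & \\
 & $k\geq6$ even & $(2k,\od{k/2})$ & $(8,5)$ if $k=6$\\
$\SU(2k)/\Sp(k)$ & $k\geq3$ & $(4k,\od{k-1})$ & \\
\midrule
$F_4/\Spin(9)$ & & $(9,3)$ & \\
$E_6/F_4$ & & $(26,1)$ & \\
$E_6/(\Sp(4)/\Z_2)$ & & $(27,3)$ & $(16,5)$\\
$E_7/(\SU(8)/\Z_2)$ & & $(56,3)$ & $(16,7)$\\
$E_8/(\Spin(16)/\Z_2)$ & & $(120,3)$ & $(16,11)$\\
\midrule
$\SU(k)$ & $k\geq3$ & $(2k,\od{k-1})$ & \\
$\Sp(k)$ & $k\geq3$ & $(4k,\od{k})$ & \\
$\Spin(k)$ & $k\geq5$ odd & $(k,k-2)$ & \\
 & $k\geq8$ even & $(2k,\od{k/2-1})$ & \\
$G_2$;\ $F_4$ & & $(7,3)$;\ $(26,3)$ & \\
$E_6$;\ $E_7$;\ $E_8$ & & $(54,3)$;\ $(112,3)$;\ $(248,1)$ & \\
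\bottomrule
\end{tabular}
\medskip
\caption{The remaining irreducible symmetric spaces and their non-compact duals. Note that $\SU(4)/\SO(4)=\Gr_3(\R^6)$.}\label{t2}
\end{table}

By the classifications of Berger and Cartan \cite[Chapters~7, 10 and~14]{Besse}, the tables cover all cases. The first two rows of Table~\ref{t1} are due to Wang and Moroianu. Existence in its next three rows comes from \cite{Art,EH,HS}, and the invariant values for $\mathbb{CP}^q$, $\mathbb{HP}^{2k+1}$ and $\mathbb{OP}^2$ are those of \cite{AH}.

In particular, the missing row of \cite[Table~1]{AH} reads $r=4$, $m=2k+1$ for $\mathbb{HP}^{2k}$. We show that the corresponding space of invariant spinors has dimension $4k+2$, and that the value $\sigma=4$ characterises these spaces among irreducible manifolds of non-negative scalar curvature (Corollary~\ref{cor:hp}). We do not compute the dimensions of the spaces of spinors in the other cases. Finally, Corollary~\ref{cor:spinh} classifies all complete simply connected manifolds, irreducible or not, with a parallel spin$^{\HH}$ spinor.

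\section{Preliminaries}

\subsection{Some notation}\label{sec:notation}

Throughout, $M$ is complete and simply connected, $\h$ is its holonomy algebra and $\m=\R^n$ is the holonomy module. Irreducible symmetric spaces are written $G/H$ as in the main theorem. Thus $H$ is connected with Lie algebra $\h$. For the non-compact type $M$ is contractible, so $H$ is simply connected.

Real modules are always orthogonal. For a real $\h$-module $W$, we write $\Sigma(W)$ for $\Sigma_{\dim W}$ regarded as a complex $\h$-module. It is self-dual. Its weights are the sums $\frac12\sum\pm\mu$, with one term for each pair $\pm\mu$ of non-zero weights of $W^{\C}$. The module $\Sigma(W\oplus W')$ consists of one or two copies of $\Sigma(W)\otimes\Sigma(W')$. If $\h$ is semisimple and $W$ underlies a complex module $E$, then $\Sigma(W)\simeq\Lambda^\bullet E$.

We denote by $V(\lambda)$ the irreducible complex module of highest weight $\lambda$, by $V_d$ the one of dimension $d+1$ for $\ssp(1)$, and by $\rho$ the half-sum of the positive roots of $\h$. Weights of the classical algebras are written in the usual orthonormal coordinates $e_i$, modulo $(1,\dots,1)$ for $\su(k)$.

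We use the following standard consequence of Weyl's dimension formula. Each row lists all the non-trivial irreducible \emph{real} modules up to the stated real dimension.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Algebra & Dimension at most & Modules\\
\midrule
$\so(k)$, $k\geq3$ odd & $k$ & $\R^k$\\
$\so(k)$, $k\geq6$ even & $2k$ & $\R^k$; $\C^4$ if $k=6$; two half-spin modules if $k=8$\\
$\su(k)$, $k=3$ or $k\geq5$ & $2k$ & $\C^k$\\
$\ssp(1)$ & $6$ & $\R^3$, $\HH$, $\R^5$\\
$\ssp(k)$, $k\geq2$ & $4k$ & $\HH^k$; $\R^5$ if $k=2$\\
$\ssp(4)$ & $27$ & $\HH^4$, and the real form $\R^{27}$ of $\Lambda^2_0\C^8$\\
$\su(8)$ & $56$ & $\C^8$, $\Lambda^2\C^8$\\
$\so(16)$ & $120$ & $\R^{16}$, $\Lambda^2\R^{16}$\\
$\mathfrak g_2$; $\mathfrak f_4$; $\mathfrak e_6$; $\mathfrak e_7$; $\mathfrak e_8$ & $7$; $26$; $54$; $112$; $248$ & $\R^7$; $\R^{26}$; $\C^{27}$; $\C^{56}$; $\R^{248}$\\
\bottomrule
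\end{tabular}
\end{center}
If two simple ideals both act non-trivially on an irreducible real module, its dimension is at least the product of the least dimensions of their non-trivial \emph{complex} modules. This least dimension is $2k$ for $\ssp(k)$. For $\so(k)$ it is $d_k$, where $d_3=2$, $d_5=d_6=4$ and $d_k=k$ for $k\geq7$.

\subsection{Parallel and invariant spin$^r$ spinors}

\begin{Definition}
Let $W\neq0$ be a real $\h$-module and let $m\geq1$ be odd. The pair $(W,m)$ is \emph{admissible} if $(\Sigma(\m)\otimes\Sigma(W)^{\otimes m})^{\h}\neq0$, that is, if $\Sigma(\m)$ and $\Sigma(W)^{\otimes m}$ have an irreducible summand in common. An admissible pair is \emph{least} if $(\dim W,m)$ is lexicographically minimal.
\end{Definition}

Trivial summands of $W$ do not affect admissibility. By self-duality, if $(W,m)$ is admissible then so is $(W,m+2)$.

Fix a spin$^r$ structure and an auxiliary connection $\theta$. Let $\kk\subseteq\so(n)\oplus\so(r)$ be the holonomy algebra of the product of the Levi-Civita connection with $\theta$. It projects onto $\h$, with kernel $\kk_0=\kk\cap\so(r)$. The orthogonal complement of $\kk_0$ for an invariant inner product is an ideal of $\kk$ which projects isomorphically onto $\h$. Hence
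\begin{equation}\label{eq:graph}
\kk=\{(X,\varphi(X))\mid X\in\h\}\oplus\kk_0,\qquad[\varphi(\h),\kk_0]=0,
\end{equation}
for a homomorphism $\varphi\colon\h\to\so(r)$. We write $W_\theta$ for the $\h$-module $(\R^r,\varphi)$.

\begin{Proposition}\label{prop:red}\leavevmode
\begin{enumerate}
\item[(1)] If there is a non-zero $\theta$-parallel $m$-twisted spinor, then $(W_\theta,m)$ is admissible.
\item[(2)] Suppose that the frame bundle and its Levi-Civita connection are induced from a principal $L$-bundle with connection along a homomorphism $L\to\SO(n)$, with $L$ connected. Let $L\to\SO(r)$ be a homomorphism such that the Lie algebra of $L$ annihilates a non-zero vector of $\Sigma_n\otimes\Sigma_r^{\otimes m}$, with $m$ odd. Then $M$ has a non-zero parallel $m$-twisted spin$^r$ spinor. If $M$ is symmetric and the bundle is $G\to G/H$ with its canonical connection, the structure and the spinor are $G$-invariant.
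\end{enumerate}
\end{Proposition}

\begin{proof}
The value of a parallel spinor at a point is annihilated by $\kk$, so (1) follows from \eqref{eq:graph}.

In (2), the universal cover $\widetilde L$ maps to $\Spin(n)\times\Spin(r)$ and fixes the given vector. An element of $\ker(\widetilde L\to L)$ maps to a pair of signs, and acts by their product because $m$ is odd. The two signs are therefore equal, and we obtain a homomorphism $L\to\Spin^r(n)$. The associated bundle is a spin$^r$ structure with connection, on which the fixed vector defines a parallel spinor. In the symmetric case the construction is $G$-equivariant.
\end{proof}

\begin{Corollary}\label{cor:least}
Let $(W,m)$ be a least admissible pair. If $W$ integrates to $\Hol(M)$, or if $M=G/H$ is symmetric and $W$ integrates to $H$, then $(\sigma(M),\tau(M))=(\dim W,m)$. This always applies to symmetric spaces of non-compact type.
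\end{Corollary}

\begin{Remark}\label{rem:inv}
On a symmetric space, invariant spinors are parallel for the canonical auxiliary connection \cite[Section~2.6]{AH}. Conversely, on each symmetric space we shall realise $(\sigma,\tau)$ by an $H$-module, hence by an invariant spinor. The second assertion of the main theorem will thus be proved along with the first.
\end{Remark}

\subsection{Extremal weights of spinor modules}

Let $W$ be a real module and let $x$ lie in the real span of the weights. In the sums below, $\mu$ runs over the weights of $W^{\C}$ with multiplicity. Every weight $\nu$ of $\Sigma(W)^{\otimes m}$ satisfies
\begin{equation}\label{eq:bound}
\langle\nu,x\rangle\leq m\,h_W(x),\qquad h_W(x):=\tfrac14\sum\nolimits_\mu|\langle\mu,x\rangle|.
\end{equation}
Call $x$ \emph{$W$-regular} if it is orthogonal to no non-zero $\mu$, and in that case put
\[
\lambda_W(x):=\tfrac12\sum\nolimits_{\langle\mu,x\rangle>0}\mu.
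\]
This is the unique weight of $\Sigma(W)$ maximising $\langle\cdot,x\rangle$. If $x$ is dominant, it is therefore the highest weight of a summand. For isotropy modules of symmetric spaces there are no other summands.

\begin{Theorem}[Parthasarathy \cite{Par} for equal rank; Panyushev \cite{Pan} in general]\label{thm:P}
Let $\mathfrak g=\h\oplus\m$ be an irreducible symmetric pair of compact type. The highest weights of the summands of $\Sigma(\m)$ are exactly the $\lambda=\lambda_\m(x)$ with $x$ dominant and $\m$-regular. For an invariant inner product on $\mathfrak g$, they all satisfy $|\lambda+\rho|=|\rho_{\mathfrak g}|$.
\end{Theorem}

In particular $\Sigma(\m)^{\h}=0$, so an admissible module is non-trivial. For a group manifold, $\Sigma(\m)$ is a multiple of $V(\rho)$, as first shown by Kostant.

For a complex module $U$, let $\mathcal E(U)$ be the union of the Weyl orbits of the highest weights of its summands. The Parthasarathy--Ranga Rao--Varadarajan conjecture, now a theorem, can be stated as follows.

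\begin{Theorem}[Kumar \cite{Kum}, Mathieu \cite{Mat}]\label{thm:PRV}
For modules $U$, $U'$ of a semisimple algebra, $\mathcal E(U)+\mathcal E(U')\subseteq\mathcal E(U\otimes U')$.
\end{Theorem}

\begin{Lemma}\label{lem:cl}
For the following modules $W$, one has $V(\lambda)\subseteq\Sigma(W)^{\otimes m}$ if, and only if, the stated condition holds:
\begin{enumerate}
\item[(1)] $W=\R^k$ for $\so(k)$: $\lambda_1\leq m/2$ and all $\lambda_i\in m/2+\Z$;
\item[(2)] $W=2\R^k$ for $\so(k)$: $\lambda_1\leq m$ and all $\lambda_i\in\Z$;
\item[(3)] $W=\C^k$ for $\su(k)$: $\lambda_1-\lambda_k\leq m$;
\item[(4)] $W=\HH^k$ for $\ssp(k)$: $\lambda_1\leq m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), (3) and (4), $\Sigma(W)$ is $\Sigma_k$, $\Lambda^\bullet\C^k$ and $\Lambda^\bullet\C^{2k}$. Its weights are all the vectors with entries in $\{\pm\frac12\}$, $\{0,1\}$ and $\{0,\pm1\}$ respectively, and each of them lies in $\mathcal E(\Sigma(W))$. The stated condition says that $\lambda$ is a sum of $m$ such vectors. It is thus necessary, and it is sufficient by Theorem~\ref{thm:PRV}. Part (2) is (1) with $2m$ in place of $m$.
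\end{proof}

\begin{Lemma}\label{lem:even}
Let $k\geq6$ be even. Let $\lambda\neq0$ be a dominant weight of $\so(k)$ with integer entries and $\lambda_1-\lambda_2\leq1$, and suppose that $\sum\lambda_i$ is even if $k=8$. If $V(\lambda)\subseteq\Sigma(W)^{\otimes m}$ with $m$ odd and $\dim W\leq2k$, then one of the following holds:
\begin{enumerate}
\item[(a)] $k=6$, $W=\C^4$ up to trivial summands, and $m\geq\lambda_1+\lambda_2$;
\item[(b)] $\dim W=2k$ and $m\geq\lambda_1$.
\end{enumerate}
Conversely, these bounds on $m$ are sufficient for $W=\C^4$ and $W=2\R^k$ respectively.
\end{Lemma}

\begin{proof}
Discard the trivial summands. Then $W$ is $\C^4$, or a sum of one or two irreducible modules of dimension $k$. For $\C^4$, use Lemma~\ref{lem:cl}(3), noting that the highest root of $\su(4)\cong\so(6)$ is $e_1+e_2$ in the coordinates of $\so(6)$.

A single $\R^k$ is excluded by Lemma~\ref{lem:cl}(1). Suppose $W$ is a half-spin module of $\so(8)$. By triality, $\Sigma(W)$ is the sum of the other two $8$-dimensional modules. Their weights lie in two non-zero classes of the weight lattice modulo the root lattice, a group isomorphic to $\Z_2\times\Z_2$. A sum of an odd number of these weights lies in one of the same two classes. But $\lambda$ lies in the root lattice, so this case is excluded too.

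Each $k$-dimensional summand $U$ has $h_U(e_1+e_2)=1$. With two summands, \eqref{eq:bound} gives $2m\geq\lambda_1+\lambda_2\geq2\lambda_1-1$, so $m\geq\lambda_1$. The converse follows from Lemma~\ref{lem:cl}.
\end{proof}

\subsection{A topological obstruction}

As $\theta$ is arbitrary, $W_\theta$ need not integrate to $H$. The next lemma limits how this can fail.

\begin{Lemma}\label{lem:obs}
Let $M=G/H$ be symmetric of compact type with $\pi_1(H)\cong\Z_2$, and let $\zeta$ generate the kernel of the universal covering $\widetilde H\to H$. Suppose that $W_\theta$ contains, with multiplicity $j\geq1$, an irreducible real module $U$ on which $\zeta$ acts as $-1$. Put $C=\SO(j)$, $\U(j)$ or $\Sp(j)$ according as $U$ is of real, complex or quaternionic type.
\begin{enumerate}
\item[(1)] If $C=\SO(j)$, then $4\mid j$. If $C=\U(j)$, then $j$ is even.
\item[(2)] If $C$ is $\SO(4)$, $\U(2)$ or $\Sp(1)$, then $M$ carries an oriented rank-$3$ vector bundle with $w_2\neq0$.
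\end{enumerate}
\end{Lemma}

\begin{proof}
The group $C$ is the identity component of the group of $\h$-linear isometries of the isotypic component $jU\subseteq W_\theta$. Let $\widetilde C$ be its universal cover, and let $L$ be the image of $\widetilde H\times\widetilde C$ in $\SO(\m)\times\SO(jU)$. The kernel $\Gamma$ of $\widetilde H\times\widetilde C\to L$ is discrete and central, and $\Gamma=\pi_1(L)$.

The holonomy group of the product connection is connected. By \eqref{eq:graph}, it preserves $jU$ and acts on $\m\oplus jU$ through $L$. This gives a principal $L$-bundle over $M$ which induces the Riemannian holonomy bundle $G\times_H\Hol(M)$ along $L\to\Hol(M)$. Consider its boundary map $\partial\colon\pi_2(M)\to\Gamma$. As $G$ is $2$-connected, $\pi_2(M)\cong\pi_1(H)=\{1,\zeta\}$. By naturality, $\partial$ sends the generator to an element $(\zeta,c)$. This element has order two and acts trivially on $jU$. Hence $c^2=1$, and $c$ lies over $-1\in C$.

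For odd $j$, $-1\notin\SO(j)$. The universal cover of $\SO(2)$ is torsion-free, and for the other $j\equiv2\pmod4$ the lifts of $-1$ to $\Spin(j)$ have order four. For $C=\U(j)$, the torsion element $c\in\SU(j)\times\R$ must be $(-1,0)$, so $j$ is even. This proves (1).

In (2), $\widetilde C$ has a direct factor $\SU(2)$ in which $c$ has component $-1$. Since $\Gamma$ is central, projection to this factor induces a homomorphism $L\to\SO(3)$. The associated $\SO(3)$-bundle has non-zero boundary map $\pi_2(M)\to\pi_1(\SO(3))$, so it is not spin.
\end{proof}

\section{Irreducible manifolds}

We now prove the main theorem case by case. Whenever the least admissible module found is a module of $H$ or of $\Hol(M)$, the entry of the table follows from Corollary~\ref{cor:least} without further comment.

\subsection{Ricci-flat, K\"ahler and generic holonomy}

For $\SU(k)$, $\Sp(k)$, $G_2$ and $\Spin(7)$, the pair $(\R,1)$ is admissible \cite{Wang}. Every other irreducible holonomy module is the isotropy module of a symmetric space, so Theorem~\ref{thm:P} applies to it and admissible modules are non-trivial.

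In the K\"ahler case, the determinant $\U(k)\to\SO(2)$ gives the canonical spin$^{\C}$ structure with its parallel spinor \cite{Mor}, whence $(2,1)$. For $\so(n)$ with $n=3$ or $n\geq5$, a non-trivial module has dimension at least $n$, and $(\m,1)$ is admissible. For $\so(4)$, a non-trivial module has dimension at least $3$, and $(\Lambda^2_+\m,1)$ is admissible because $\Sigma(\Lambda^2_+\m)$ is a half-spin module.

\subsection{Grassmannians}

Let $\h=\so(k)\oplus\so(l)$ and $\m=\R^k\otimes\R^l$, with $k,l\geq3$. The spin$^r$ structures given by sums of tautological bundles, which appear below, were considered in \cite{EH}.

\begin{Lemma}\label{lem:gr}
The summands $V(\lambda)\otimes V(\nu)$ of $\Sigma(\m)$ have the following properties:
\begin{enumerate}
\item[(1)] $\lambda_i\in l/2+\Z$ and $\nu_j\in k/2+\Z$ for all $i$, $j$;
\item[(2)] $\lambda_1=l/2$ or $\nu_1=k/2$;
\item[(3)] for $k$ even, the $\lambda$ which occur with $\nu=0$ are exactly $(l/2,\dots,l/2,\pm l/2)$;
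\item[(4)] for $k$, $l$ odd, $\lambda=(1/2,\dots,1/2)$ occurs with $\nu=(k/2,\dots,k/2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $f_j$ for the coordinates of $\so(l)$. The non-zero weights of $\m^{\C}$ are $\pm e_i\pm f_j$, together with $\pm e_i$ if $l$ is odd and $\pm f_j$ if $k$ is odd. For a dominant $\m$-regular vector $(x,y)$, the weight $(\lambda,\nu)=\lambda_\m(x,y)$ is thus given by
\begin{equation}\label{eq:gr}
|\lambda_i|=\#\{j:|y_j|<|x_i|\}+\tfrac l2-\lfloor\tfrac l2\rfloor,\qquad
|\nu_j|=\#\{i:|x_i|<|y_j|\}+\tfrac k2-\lfloor\tfrac k2\rfloor,
\end{equation}
the signs being those of $x_i$ and $y_j$. This gives (1), and comparing $x_1$ with $y_1$ gives (2). Part (3) is the case in which $|x_i|>|y_j|$ for all $i$, $j$, and (4) is the opposite case.
\end{proof}

\begin{Theorem}
Table~\ref{t2} holds for the real and quaternionic Grassmannians and their duals.
\end{Theorem}

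\begin{proof}
\emph{$k\geq6$ even, $l$ odd.} The pair $(\R^k,l)$ is admissible by Lemmas~\ref{lem:gr}(3) and~\ref{lem:cl}(1). Let $(W,m)$ be any admissible pair. By Lemma~\ref{lem:gr}(1), $\so(k)$ acts non-trivially on $W$, so $\dim W\geq k$. If equality holds, $W$ is absolutely irreducible for $\so(k)$, so $\so(l)$ acts trivially. Then Lemma~\ref{lem:gr}(3) and \eqref{eq:bound} with $x=e_1+e_2$ give $m\geq l$.

\emph{$k\leq l$ both odd.} By Lemma~\ref{lem:gr}(1), both ideals act non-trivially on an admissible module. By Lemmas~\ref{lem:gr}(2),(4) and~\ref{lem:cl}(1), the pair $(\R^k\oplus\R^l,m)$ is admissible exactly when $m\geq k$. Any other candidate $W$ with $\dim W\leq k+l$ has an irreducible summand on which both ideals act. Then $d_kd_l\leq k+l$, so $(k,l)$ is $(3,3)$ or $(3,5)$.

For $(3,3)$, $W=\R^4$ up to trivial summands, and $\Sigma(\R^4)=V_1\oplus V_1'$, where the prime refers to the second ideal. Its odd powers contain only modules $V_i\otimes V_j'$ with $i+j$ odd, whereas $i$ and $j$ are both odd in $\Sigma(\m)$. So $W$ is not admissible. For $(3,5)$, $W^{\C}=\Sigma_3\otimes\Sigma_5$ has dimension $8=k+l$ and $h_W(e_1)=h_W(f_1)=1$. Lemma~\ref{lem:gr}(2) then excludes $m=1$, so $m\geq3=k$.

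\emph{$6\leq k\leq l$ both even.} Let $(W,m)$ be admissible with $\dim W\leq2k$. Suppose that both ideals act non-trivially. Since $d_kd_l>2k$, we must have $k=l$, and $W$ is the sum of one $k$-dimensional module for each ideal. Lemma~\ref{lem:gr}(2) and \eqref{eq:bound}, with $x=e_1+e_2$ or $f_1+f_2$, give $m\geq l/2$. If only one ideal acts, Lemmas~\ref{lem:gr}(3) and~\ref{lem:even} apply. They show that this ideal cannot be $\so(l)$ with $l>k$.

In all cases, then, either $\dim W=2k$ and $m\geq l/2$, or $k=6$, $W=\C^4$ up to trivial summands, and $m\geq l$. The pair $(2\R^k,\od{l/2})$ is admissible, and so is $(\C^4,l+1)$ for $k=6$. This settles everything except the compact space with $k=6$. There $H=(\Spin(6)\times\Spin(l))/\langle(-1,-1)\rangle$, and Lemma~\ref{lem:obs}(1) shows that $\C^4$ cannot occur in $W_\theta$ with multiplicity one. Hence $(\sigma,\tau)=(12,\od{l/2})$, realised by the $H$-module $2\R^6$.

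\emph{Quaternionic Grassmannians.} Here $\h=\ssp(k)\oplus\ssp(l)$ with $2\leq k\leq l$, and the weights of $\m^{\C}$ are $\pm e_i\pm f_j$. As in \eqref{eq:gr}, the only summand of $\Sigma(\m)$ on which $\ssp(l)$ acts trivially is $V(l,\dots,l)$. Up to trivial summands, and up to exchanging the ideals if $k=l$, a non-trivial module of dimension at most $4k$ is $\HH^k$, or $\R^5$ with $k=2$. The weights of odd powers of $\Sigma(\R^5)=\C^4$ have odd coordinate sum, unlike $(l,l)$, so $\R^5$ is not admissible. By Lemma~\ref{lem:cl}(4), a least pair is $(\HH^k,\od l)$.
\end{proof}

\subsection{Quaternionic K\"ahler manifolds}

Let $M^{4q}$, $q\geq2$, be quaternionic K\"ahler and not K\"ahler. Then $\h=\ssp(1)\oplus\h'$ with $\h'\subseteq\ssp(q)$. By \cite[Chapter~14]{Besse}, $\h'$ is one of the following:
\begin{itemize}
\item $\ssp(q)$;
\item $\ssp(1)\oplus\so(q)$ with $q\geq3$, for $\Gr_4(\R^{4+q})$ and its dual;
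\item $\ssp(1)$ with $q=2$, for $G_2/\SO(4)$ and its dual;
\item $\ssp(3)$, $\su(6)$, $\so(12)$ or $\mathfrak e_7$, with $q=7,10,16,28$ respectively.
\end{itemize}
Under $\ssp(1)\oplus\ssp(q)$ there is the well-known decomposition (see \cite{Wang})
\begin{equation}\label{eq:qk}
\Sigma(\m)\simeq\bigoplus_{j=0}^qV_{q-j}\otimes\Lambda^j_0\C^{2q}.
\end{equation}
By Lemma~\ref{lem:cl}, the summand $V_q$ makes the pairs
\begin{equation}\label{eq:qkpairs}
(\R^3,q)\quad(q\text{ odd}),\qquad(\HH,q+1),\quad(2\R^3,\od{q/2})\quad(q\text{ even})
\end{equation}
admissible for $\ssp(1)\oplus\ssp(q)$, where only $\ssp(1)$ acts on the three modules.

\begin{Proposition}\label{prop:qk}
If $q$ is odd, $(\R^3,q)$ is a least admissible pair. If $q$ is even and $(W,m)$ is admissible with $\dim W\leq6$, then $m\geq q/2$. If in addition $\dim W\leq5$, then $m\geq q+1$ and, up to trivial summands, $W$ is the module $\HH$ of an ideal $\mathfrak a\cong\ssp(1)$ of $\h$.
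\end{Proposition}

\begin{proof}
Let $(W,m)$ be admissible with $\dim W\leq6$, and discard the trivial summands. Let $\mathfrak b$ be the kernel of the action on $W$ and $\mathfrak a$ the complementary ideal. Then $\Sigma(W)^{\otimes m}$ shares a summand with the $\mathfrak a$-module $S=\Sigma(\m)^{\mathfrak b}$.

We first determine $S$ when $\mathfrak a\cong\ssp(1)$. If $\mathfrak a$ defines a quaternionic structure on $\m$, then $S$ contains $V_q$. By the norm identity in Theorem~\ref{thm:P}, it contains no other $V_d$. This covers all ideals $\ssp(1)$ of a factor $\so(4)$ of a Grassmannian, and only two other ideals arise. For the factor $\so(3)$ of $\Gr_4(\R^7)$, Lemma~\ref{lem:gr}(1) gives $S=0$. For $G_2/\SO(4)$ we have $\C^4=V_3'$, so $S=V_4'$ for the second ideal, by \eqref{eq:qk}.

For odd $q$ and $\dim W\leq3$, it follows that $W=\R^3$ and $V_q\subseteq V_1^{\otimes m}$, so $m\geq q$.

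Let $q$ be even. The list of algebras $\h'$ leaves the following possibilities.

\emph{$\mathfrak a\cong\ssp(1)$.} Here $S$ is a multiple of $V_d$ with $d\geq q$ even. For $W=\R^3$ and $\R^5$, $\Sigma(W)$ is $V_1$ and $V_3$, whose odd powers do not contain $V_d$. For $W=\HH$, Lemma~\ref{lem:cl} gives $m\geq d$, hence $m\geq q+1$. For $W=2\R^3$, it gives $m\geq d/2\geq q/2$.

\emph{$\mathfrak a\cong\ssp(1)\oplus\ssp(1)$.} Then $W$ is $\R^4$, with $\Sigma(W)=V_1\oplus V_1'$, or $W$ is $\R^3\oplus\R^3$, with $\Sigma(W)=2\,V_1\otimes V_1'$. For a Grassmannian, the summands of $S$ are $V_q$ and $V_q'$ by Lemma~\ref{lem:gr}(3). When $q=4$ this holds for any two of the four ideals, since $\m^{\C}$ is the tensor product of their four standard modules. By parity, neither $W$ is admissible. For $G_2/\SO(4)$, $S=V_2\oplus(V_1\otimes V_3')\oplus V_4'$. Parity of the total degree excludes $\R^4$. The other module has dimension $6$, and the bound $m\geq q/2=1$ is automatic.

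\emph{$\mathfrak a\cong\so(5)$ or $\so(6)$.} These arise for $\h'=\ssp(2)$ and for $\Gr_4(\R^{10})$, and $W$ is the standard module. In orthogonal coordinates the weights of $S$ have integer entries, by \eqref{eq:qk} and Lemma~\ref{lem:gr}(1) respectively. So Lemma~\ref{lem:cl}(1) excludes both cases.
\end{proof}

\begin{Theorem}
The last three rows of Table~\ref{t1} hold.
\end{Theorem}

\begin{proof}
The modules $\R^3$ and $2\R^3$ in \eqref{eq:qkpairs} integrate to $\Sp(1)\cdot\Sp(q)$. The class $\varepsilon$ is the obstruction to lifting the structure group from this group to $\Sp(1)\times\Sp(q)$, to which $\HH$ integrates. Thus Proposition~\ref{prop:red}(2) realises all three entries. On a symmetric space they are realised by $H$-modules: if $\varepsilon=0$, the space is non-compact or is $\mathbb{HP}^q$ \cite[Theorem~6.3]{Sal}, so $H$ is simply connected.

By Proposition~\ref{prop:qk}, it remains to show that, for $q$ even, a non-zero parallel spinor with $r\leq5$ forces $\varepsilon=0$. In this situation $W_\theta$ is $\HH$ or $\HH\oplus\R$, and $\varphi$ maps an ideal $\mathfrak a\cong\ssp(1)$ onto one simple ideal of $\so(4)$. The centraliser of $\varphi(\h)$ in $\so(r)$ is the other simple ideal $\mathfrak c$, so $\kk_0\subseteq\mathfrak c$. We have $\Sigma_r=V_1\oplus V_1^{\mathfrak c}$, the sum of the standard modules of $\mathfrak a$ and $\mathfrak c$.

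We saw above that $S$ is a multiple of $V_d$ with $d$ even. The value of the spinor therefore lies in a sum of spaces $V_d\otimes V_1^{\otimes i}\otimes(V_1^{\mathfrak c})^{\otimes(m-i)}$ with $i$ even. Since $m-i$ is odd, every non-zero element of $\mathfrak c$ acts invertibly on these spaces. Hence $\kk_0=0$.

Let $F$ be the parallel rank-$4$ subbundle of the auxiliary vector bundle corresponding to $\HH$, and let $Q_{\mathfrak a}$ be the rank-$3$ bundle associated to $\mathfrak a$. For a suitable orientation, $\Lambda^2_+F\cong Q_{\mathfrak a}$. Since $\kk_0=0$, the bundle $\Lambda^2_-F$ has trivial holonomy. Every oriented rank-$4$ bundle satisfies
\begin{equation}\label{eq:w2}
w_2(\Lambda^2_+F)=w_2(F)=w_2(\Lambda^2_-F),
\end{equation}
so $w_2(Q_{\mathfrak a})=0$.

Finally, $w_2(Q_{\mathfrak a})=\varepsilon$ for every ideal $\mathfrak a\cong\ssp(1)$. This needs checking only on the compact spaces with several such ideals. On $G_2/\SO(4)$, apply \eqref{eq:w2} to the bundle given by the standard module of $\SO(4)$. On $\Gr_4(\R^{4+q})$, apply it to the tautological bundle and, if $q=4$, also to its orthogonal complement, which has the same $w_2$.
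\end{proof}

\subsection{The remaining classical spaces}

\begin{Theorem}
Table~\ref{t2} holds for $\SU(k)/\SO(k)$, $\SU(2k)/\Sp(k)$, the classical groups, and their duals.
\end{Theorem}

\begin{proof}
For $\SU(k)/\SO(k)$, the non-zero weights of $\m=S^2_0\R^k$ are $\pm e_i\pm e_j$ $(i<j)$ and $\pm2e_i$, together with $\pm e_i$ if $k$ is odd. By Theorem~\ref{thm:P}, the highest weights of $\Sigma(\m)$ are
\[
\bigl(\tfrac k2,\tfrac k2-1,\dots,\tfrac32\bigr)\quad(k\text{ odd}),\qquad
\bigl(\tfrac k2,\tfrac k2-1,\dots,2,\pm1\bigr)\quad(k\text{ even}).
\]
For odd $k$, a least pair is $(\R^k,k)$ by Lemma~\ref{lem:cl}(1). By Lemma~\ref{lem:even}, a least pair is $(2\R^k,\od{k/2})$ for even $k\geq8$, and $(\C^4,5)$ for $k=6$. On the compact space $\SU(6)/\SO(6)$, Lemma~\ref{lem:obs}(1) excludes case (a) of Lemma~\ref{lem:even}. This leaves $(12,3)$, realised by $2\R^6$.

For $\SU(2k)/\Sp(k)$, the non-zero weights are $\pm e_i\pm e_j$ $(i<j)$, so the only highest weight is $(k-1,\dots,1,0)$. Lemma~\ref{lem:cl}(4) gives the least pair $(\HH^k,\od{k-1})$.

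For the groups the only highest weight is $\rho$. It equals $(k-1,\dots,0)$ for $\su(k)$, $(k,\dots,1)$ for $\ssp(k)$, and $(\frac k2-1,\frac k2-2,\dots)$ for $\so(k)$. For $\so(k)$ with $k$ even, including $\su(4)\cong\so(6)$, apply Lemma~\ref{lem:even}. In the other cases the standard module is the unique smallest non-trivial one, and Lemma~\ref{lem:cl} gives the twisting.
\end{proof}

\subsection{Exceptional symmetric spaces}

For $E_6/F_4$, the module $\m=\R^{26}$ is the smallest non-trivial one, so $(\m,1)$ is a least pair. For $F_4/\Spin(9)$, the highest weights of $\Sigma(\m)$ are $(2,0,0,0)$, $(1,1,1,0)$ and $\frac12(3,1,1,1)$ \cite[Section~3.4]{AH}. Thus $(\R^9,3)$ is a least pair by Lemma~\ref{lem:cl}(1).

There remain the three spaces with $\h=\ssp(4)$, $\su(8)$ and $\so(16)$. Here $\m^{\C}$ is $\Lambda^4_0\C^8$, $\Lambda^4\C^8$ and a half-spin module. For the last, we take the weights $\frac12(\pm1,\dots,\pm1)$ with an odd number of minus signs. When the roots have squared length $2$,
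\[
|\rho_{\mathfrak e_7}|^2=\tfrac{399}2,\qquad|\rho_{\mathfrak e_8}|^2=620,\qquad|\rho_{\so(16)}|^2=140.
\]
Exponents inside a weight denote repeated entries.

\begin{Proposition}\label{prop:split}
Least admissible pairs for these three algebras are $(\HH^4,5)$, $(\C^8,7)$ and $(\R^{16},11)$. They give the values for the non-compact spaces.
\end{Proposition}

\begin{proof}
Each module is the unique smallest non-trivial one, so we only have to find the least twisting from Lemma~\ref{lem:cl}.

\emph{$\ssp(4)$.} The non-zero weights of $\m^{\C}$ are $\pm e_i\pm e_j$ and $(\pm1,\pm1,\pm1,\pm1)$. Up to sign, only $(1,-1,-1,-1)$ and $(1,-1,-1,1)$ change sign on the dominant chamber. They cut it into three regions, giving the highest weights
\begin{equation}\label{eq:EI}
(7,2,1,0),\qquad(6,3,2,1),\qquad(5,4,3,0).
\end{equation}
The least twisting is thus $5$.

\emph{$\su(8)$.} Suppose a highest weight has $\lambda_1-\lambda_8\leq5$. Then the entries of $\lambda+\rho$ lie in an interval of length $12$ and are at least $1$ apart. Measuring them from the midpoint of this interval gives
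\[
|\lambda+\rho|^2\leq2(6^2+5^2+4^2+3^2)=172<\tfrac{399}2,
\]
contrary to Theorem~\ref{thm:P}. So $m\geq7$. For $x=(5^3,(-3)^5)$, a weight $\sum_{i\in I}e_i$ with $|I|=4$ is positive exactly when $|I\cap\{1,2,3\}|\geq2$. These weights add up to $(25^3,13^5)$. Hence $\lambda_\m(x)=(6^3,0^5)$, and $m=7$ suffices.

\emph{$\so(16)$.} We need a highest weight with entries in $\frac12+\Z$ and $\lambda_1\leq m/2$. If $\lambda_1\leq\frac92$, then $|\lambda+\rho|^2\leq\sum_{i=0}^7(\frac92+i)^2=554<620$. So $m\geq11$. For $x=(1^8)$, the positive weights are the $8$ with one minus sign and the $56$ with three, and $\lambda_\m(x)=(5^8)$. On passing to $x=(2^3,1^5)$, only $\frac12((-1)^3,1^5)$ among these becomes negative. This yields the highest weight $\frac12(11^3,9^5)$, so $m=11$ suffices.
\end{proof}

On the compact spaces these modules are obstructed.

\begin{Lemma}\label{lem:rank3}
On each of the three compact spaces, every oriented rank-$3$ vector bundle is spin.
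\end{Lemma}

\begin{proof}
We use $\Z_2$ coefficients. For a class $a$ of degree two, put $P(a)=\mathrm{Sq}^2\mathrm{Sq}^1a+a\,\mathrm{Sq}^1a$. For oriented bundles, Wu's formulas $\mathrm{Sq}^1w_2=w_3$ and $\mathrm{Sq}^2w_3=w_2w_3+w_5$ give $P(w_2)=w_5$. In rank three, therefore, $P(w_2)=0$. Since $\pi_2(M)\cong\pi_1(H)\cong\Z_2$, we have $H^2(M)\cong\Z_2$. It suffices to find a class in $H^2(M)$ on which $P$ does not vanish.

Consider the chain $\Sp(2)\to\Sp(4)\to\SU(8)\to\Spin(16)$, in which the first map is diagonal and the others are standard. The element $-1$ goes to $-1$ in $\Sp(4)$ and in $\SU(8)$. On $\Sigma_{16}=\Lambda^\bullet\C^8$ it acts by the parity of the degree, so its image in $\Spin(16)$ generates the kernel of a half-spin representation. Up to an outer automorphism of $\Spin(16)$, it therefore goes to $\zeta$ in all three cases. We obtain a homomorphism $\SO(5)=\Sp(2)/\{\pm1\}\to H$ which is an isomorphism on $\pi_1$. The generator $a\in H^2(BH)$ pulls back to $w_2\in H^2(B\SO(5))$. Hence $P(a)$ pulls back to $w_5\neq0$, and $P(a)\neq0$.

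Now use the Serre spectral sequence of the fibration $G\to M\to BH$. The base is simply connected, and $H^i(G)=0$ for $i=1,2,4$ when $G=E_6,E_7,E_8$ \cite{MT}. So $E_2^{3,1}$, $E_2^{2,2}$, $E_2^{1,3}$ and $E_2^{0,4}$ all vanish, and $H^5(BH)\to H^5(M)$ is injective. Thus $P$ does not vanish on the image of $a$.
\end{proof}

\begin{Theorem}
On the three compact spaces, $(\sigma,\tau)$ is $(27,3)$, $(56,3)$ and $(120,3)$ respectively.
\end{Theorem}

\begin{proof}
Suppose there is a non-zero parallel spinor with $r\leq27$, $56$ or $120$ respectively. The modules $\HH^4$, $\C^8$ and $\R^{16}$ then have multiplicity at most $1$, $3$ and $7$ in $W_\theta$. If this multiplicity is non-zero, Lemma~\ref{lem:obs}(1) forces $C=\Sp(1)$, $\U(2)$ and $\SO(4)$ respectively, and Lemma~\ref{lem:obs}(2) contradicts Lemma~\ref{lem:rank3}. Hence $W_\theta$ is
\[
W=\R^{27},\qquad W=\Lambda^2\C^8,\qquad W=\Lambda^2\R^{16}
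\]
respectively. These are $H$-modules. We show that $(W,1)$ is not admissible, and use Theorem~\ref{thm:PRV} to show that $(W,3)$ is.

\emph{$\ssp(4)$.} Here $W$ is the isotropy module of $\SU(8)/\Sp(4)$, so $\Sigma(W)$ is a multiple of $V(3,2,1,0)$. This weight is not in \eqref{eq:EI}. On the other hand,
\[
(7,2,1,0)=(3,2,1,0)+(2,0,3,1)+(2,0,-3,-1).
\]

\emph{$\su(8)$.} Here $W$ is the restriction of the isotropy module of $\SO(16)/\U(8)$. By Theorem~\ref{thm:P} and orthogonal projection, the highest weights $\nu$ of $\Sigma(W)$ satisfy $|\nu+\rho|^2\leq140<\frac{399}2$. This excludes $m=1$. For $x=(7,(-1)^7)$ we find $\lambda_\m(x)=\frac12(35,15^7)$, which equals $(12,2^7)$ as a weight of $\su(8)$. Let $u_1,\dots,u_8$ be the standard basis of $\C^8$. The exterior product of the $j$ elements $u_1\wedge u_2,\dots,u_1\wedge u_{j+1}$ is a highest weight vector of $\Sigma(W)=\Lambda^\bullet(\Lambda^2\C^8)$, of weight $(j,1^j,0^{7-j})$. Finally,
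\[
(12,2^7)=(7,1^7)+(5,1^5,0^2)+(0^6,1^2).
\]

\emph{$\so(16)$.} Here $W$ is the adjoint module, so $\Sigma(W)$ is a multiple of $V(\rho)$ with $\rho=(7,6,\dots,0)$. Since $|2\rho|^2=560\neq620$, the value $m=1$ is excluded. We have $\lambda_\m(e_1)=16e_1$, and this is the sum of the following three Weyl conjugates of $\rho$:
\[
(7,3,6,5,2,4,0,1),\qquad(7,4,0,-5,-6,1,3,-2),\qquad(2,-7,-6,0,4,-5,-3,1).\qedhere
\]
\end{proof}

\subsection{Exceptional groups}

\begin{Theorem}
Table~\ref{t2} holds for the five exceptional groups and their duals.
\end{Theorem}

\begin{proof}
The group $H$ is simply connected, and $\Sigma(\m)$ is a multiple of $V(\rho)$. Let $W$ be the unique smallest non-trivial real module. For $\mathfrak e_8$ it is $\m$, and $(\m,1)$ is admissible. For $\mathfrak g_2$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ we have
\[
\dim V(\rho)=2^6,\ 2^{24},\ 2^{36},\ 2^{63},\qquad\dim\Sigma(W)=2^3,\ 2^{13},\ 2^{27},\ 2^{56},
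\]
which excludes $m=1$. By Theorem~\ref{thm:PRV}, it remains to write $\rho$ as a sum of three elements of $\mathcal E=\mathcal E(\Sigma(W))$.

For $\mathfrak g_2$, $\Sigma(W)=\C\oplus\C^7$, so $\mathcal E$ contains the short roots. The weight $\rho$ is the sum of a short and a long root, and a long root is a sum of two short ones.

For $\mathfrak f_4$, the non-zero weights of $W$ are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. So $\mathcal E$ contains their positive half-sum $\frac12(5,1,1,1)$, its reflection $\frac12(3,-1,3,3)$ in the root $\frac12(1,1,-1,-1)$, and all signed permutations of both. Now
\[
\rho=\tfrac12(11,5,3,1)=\tfrac12(5,-1,-1,-1)+\tfrac12(3,3,3,-1)+\tfrac12(3,3,1,3).
\]

For $\mathfrak e_6$ and $\mathfrak e_7$, $\Sigma(W)=\Lambda^\bullet E$, where $E$ is the minuscule module $V(\omega_1)$ or $V(\omega_7)$ in Bourbaki's numbering. The \emph{depth} of a weight of $E$ is the number of simple roots subtracted from the highest weight to reach it. The exterior product of all weight vectors of depth at most $d$ is a highest weight vector, so its weight $s_d$ lies in $\mathcal E$. The weights of small depth are:
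\[
\begin{array}{c|l|l}
d&\mathfrak e_6&\mathfrak e_7\\\hline
0&\omega_1&\omega_7\\
1&\omega_3-\omega_1&\omega_6-\omega_7\\
2&\omega_4-\omega_3&\omega_5-\omega_6\\
3&\omega_2-\omega_4+\omega_5&\omega_4-\omega_5\\
4&\omega_5-\omega_2,\quad\omega_2-\omega_5+\omega_6&\omega_2+\omega_3-\omega_4\\
5&\omega_4-\omega_2-\omega_5+\omega_6,\quad\omega_2-\omega_6&\omega_3-\omega_2,\quad\omega_1+\omega_2-\omega_3\\
6&\omega_3-\omega_4+\omega_6,\quad\omega_4-\omega_2-\omega_6&\omega_1-\omega_2-\omega_3+\omega_4,\quad\omega_2-\omega_1\\
7&&\omega_1-\omega_4+\omega_5,\quad\omega_4-\omega_1-\omega_2\\
8&&\omega_1-\omega_5+\omega_6,\quad\omega_3-\omega_1-\omega_4+\omega_5
\end{array}
\]
For $\mathfrak e_6$ we get $s_0=\omega_1$, $s_3=\omega_2+\omega_5$ and $s_6=\omega_3+\omega_4+\omega_6$, whose sum is $\rho$.

For $\mathfrak e_7$ we get $s_6=\omega_1+\omega_2+\omega_4$ and $s_8=\omega_1+\omega_3+\omega_5+\omega_6$, so $\rho=s_6+s_8+(\omega_7-\omega_1)$. Reflecting $\omega_1-\omega_5+\omega_6$ in $\alpha_6$ and then in $\alpha_7$ shows that $\omega_1-\omega_7$ is a weight of $E$. As $E$ is self-dual and minuscule, $\omega_7-\omega_1\in\mathcal E$.
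\end{proof}

Together with Remark~\ref{rem:inv}, this completes the proof of the main theorem.

\subsection{Geometric consequences}

\begin{Corollary}\label{cor:hp}
Let $q\geq2$ be even. Then $\sigma(\mathbb{HP}^q,\Sp(q+1))=4$, and the least twisting is $q+1$. Up to the orientation of the auxiliary bundle, exactly one invariant spin$^4$ structure carries non-zero invariant spinors. Its invariant $(q+1)$-twisted spinors are parallel and form a space of dimension $2q+2$.

Conversely, a complete, simply connected, irreducible manifold with non-negative scalar curvature and spinor type $4$ is homothetic to $\mathbb{HP}^q$ for some even $q$.
\end{Corollary}

\begin{proof}
We have $\varepsilon=0$, since $H^2(\mathbb{HP}^q;\Z_2)=0$. Invariant structures are determined by their auxiliary homomorphisms $H\to\SO(4)$ \cite{AL}, and by Proposition~\ref{prop:qk} the module must be $\HH$. Then $\Sigma_4=V_1\oplus\C^2$, with trivial action on $\C^2$. By \eqref{eq:qk}, the invariant spinors form the space
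\[
\bigl(V_q\otimes(V_1\oplus\C^2)^{\otimes(q+1)}\bigr)^{\Sp(1)}.
\]
For $i\leq q+1$, the module $V_q$ occurs in $V_1^{\otimes i}$ only if $i=q$, and then once. Let $\psi$ span $(V_q\otimes V_1^{\otimes q})^{\Sp(1)}$. A basis is obtained by inserting into $\psi$ one of two basis vectors of $\C^2$, in one of $q+1$ positions.

In the tables, $\sigma=4$ occurs only for quaternionic K\"ahler manifolds with $q$ even and $\varepsilon=0$. These are Einstein and not Ricci-flat. By Salamon's theorem \cite[Theorem~6.3]{Sal}, a complete quaternionic K\"ahler manifold with positive scalar curvature and $\varepsilon=0$ is a quaternionic projective space.
\end{proof}

\begin{Corollary}\label{cor:spinh}
Let $M$ be complete and simply connected, and let $m$ be odd. Then $M$ has a non-zero parallel $m$-twisted spin$^{\HH}$ spinor, for some structure and connection, if, and only if, it is a Riemannian product $M_0\times N$ of the following kind. Either factor may be a point, $M_0$ has a non-zero parallel spinor in the ordinary sense, and $N$ is
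\begin{enumerate}
\item[(1)] a K\"ahler manifold, or a manifold of dimension $3$ or $4$; or
\item[(2)] a quaternionic K\"ahler manifold of dimension $4q$, with $q$ odd and $3\leq q\leq m$; or
\item[(3)] $\SU(3)/\SO(3)$ or its non-compact dual, provided that $m\geq3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Suppose such a spinor exists. Write $\h=\bigoplus\h_i$ according to the non-flat de Rham factors $M_i$. As an $\h_i$-module, $\Sigma(\m)$ is a multiple of the spinor module of $M_i$. So $(W_\theta,m)$ is admissible for each $M_i$.

If $\varphi(\h)\subseteq\so(3)$ is abelian, then $W_\theta$ has a trivial summand, and each $M_i$ has an admissible module of dimension at most $2$. Each $M_i$ is then K\"ahler or has a parallel spinor.

Otherwise $\varphi(\h)=\so(3)$, and all but one of the commuting ideals $\varphi(\h_i)$ vanish. The factors with $\varphi(\h_i)=0$ have parallel spinors. For the remaining factor, a least admissible pair has dimension and twisting at most $(3,m)$ lexicographically. By the least pairs found in this section, that factor has a parallel spinor or appears in (1)--(3).

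Conversely, each $N$ in the list has an admissible pair $(W,m')$ with $\dim W\leq3$ and $m'\leq m$, where $W$ is a module of its holonomy group. Add a trivial summand if necessary, raise $m'$ to $m$, and let $\Hol(M_0)$ act trivially on $W$. Proposition~\ref{prop:red}(2) gives the spinor.
\end{proof}

\end{document}
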